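\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Co}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Nl}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Nonlocal energy plus classical perimeter]{Optimal regularity for a free boundary problem with nonlocal energy and classical perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

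\begin{abstract}
We study the two-phase free boundary problem of Lombardini's thesis, in which the $H^s$ energy of a function $u$ competes with the perimeter of its positivity set. The free boundary was known to be $C^{1,\alpha}$ outside a small set when $s<1/2$ and $u$ is bounded. For every $s\in(0,1)$ and every minimizer, we prove that it is $C^{2,\kappa}$ outside a set of dimension at most $n-8$, and we derive the free boundary condition. We then determine the critical H\"older exponent for $u$. Minimizers are $C^s$ if $n\le7$, and in any dimension if $s$ is close to $1$. For $n\ge8$ and small $s$, we construct a minimizer which is not $C^s$. We also show that $u$ is constant for every entire minimizer.
\end{abstract}

\maketitle

\section{Introduction: definitions and main results}

The thesis \cite{Lo} has two subjects, nonlocal minimal surfaces and a free boundary problem. This paper is devoted to the second one. Given $n\ge2$, $s\in(0,1)$ and a bounded open set $\Omega\subseteq\R^n$, the functional is
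\[
\F_\Omega(u,E):=\Nl(u,\Omega)+\Per(E,\Omega),\qquad
\Nl(u,\Omega):=\iint_{\R^{2n}\setminus(\Co\Omega)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\]
where $\Co$ denotes the complement.

\begin{defn}
A pair $(u,E)$ is \emph{admissible} if $u\ge0$ a.e.\ in $E$ and $u\le0$ a.e.\ in $\Co E$. It is \emph{minimizing} in $\Omega$ if, in addition, $\F_\Omega(u,E)$ is finite and does not exceed $\F_\Omega(v,F)$ for any admissible pair $(v,F)$ which agrees with $(u,E)$ outside a compact subset of $\Omega$.
\end{defn}

Minimality is preserved by the scaling $u_r(x):=r^{\frac12-s}u(rx)$, $E_r:=E/r$. Besides existence, energy estimates and a Weiss-type formula, the following is proved in \cite[Theorems 6.1.7 and 6.1.8]{Lo}.
\begin{itemize}
\item If $s<1/2$ and $u$ is locally bounded, then $\partial E$ is $C^{1,\frac12-s}$ outside a set of dimension at most $n-8$.
\item If $s>1/2$, $0\in\partial E$ and one assumes $u\in C^{s-\frac12}$, then $(u_r,E_r)$ subconverges as $r\to0$ to a homogeneous minimizer.
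\end{itemize}
The $C^{s-\frac12}$ regularity is announced there for nonnegative minimizers. The homogeneous minimizers are not classified, and no regularity of $\partial E$ is obtained for $s\ge1/2$. We know of no later publication on this functional.

Its local counterpart, with the Dirichlet energy, was introduced in \cite{ACKS}, where Lipschitz regularity is the natural one. Versions with the fractional perimeter are studied in \cite{CSV,DSV,DV}. The H\"older exponents obtained in those papers are the ones dictated by scaling.

Our first result covers the whole range of $s$ and needs no assumption on $u$.

\begin{theorem}[Proof in Section \ref{sec:fb}]\label{T1}
Let $s\in(0,1)$ and let $(u,E)$ be minimizing in $\Omega$. There exist $\kappa,c_*>0$, depending only on $n$ and $s$, such that:
\begin{itemize}
\item[(i)] $E$ has almost minimal boundary. The set $\Sigma:=(\partial E\setminus\partial^*E)\cap\Omega$ is closed in $\Omega$, is empty if $n\le7$, and has Hausdorff dimension at most $n-8$ otherwise.
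\item[(ii)] $u\in C(\Omega)\cap C^s_{\rm loc}(\Omega\setminus\Sigma)$.
\item[(iii)] $\partial^*E\cap\Omega$ is locally of class $C^{2,\kappa}$. If $\nu$ is its outer normal and $H$ its mean curvature, the limits $q_\pm(x):=\lim_{t\to0^+}t^{-s}|u(x\mp t\nu(x))|$ exist, are locally $C^\kappa$, and satisfy
\[
q_+q_-=0\qquad\text{and}\qquad H=c_*\,(q_+^2-q_-^2).
\]
\end{itemize}
\end{theorem}

The bound $n-8$ is attained by $u=0$ and the Simons cone times $\R^{n-8}$.

It is natural to ask whether $u$ is $C^s$ across $\Sigma$ as well. To answer this, set
\[
a:=1-2s,\qquad N:=n-2s,\qquad \Sp_+:=\{X=(x,z)\in\R^{n+1}\,|\,|X|=1,\ z>0\}.
\]
For $A\subseteq\R^n$ we define $\lambda_s(A)$ and $\gamma_s(A)\ge0$ by
\begin{equation}\label{gamma}
\gamma_s(A)\big(\gamma_s(A)+N\big)=\lambda_s(A):=\inf\left\{\frac{\int_{\Sp_+}z^a|\nabla f|^2}{\int_{\Sp_+}z^af^2}\ \Big|\ f=0\text{ a.e.\ on }\Sp^{n-1}\setminus A\right\}.
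\end{equation}
For a regular cone, $\gamma_s$ is the homogeneity of its positive $s$-harmonic function; see \cite{BB,TTV}. A perimeter minimizing cone is \emph{singular} if it is not $\emptyset$, $\R^n$ or a half-space. We set
\[
\gamma_{n,s}:=\inf\{\gamma_s(\Gamma)\,|\,\Gamma\subseteq\R^n\text{ is a singular perimeter minimizing cone}\},
\]
so that $\gamma_{n,s}=+\infty$ for $n\le7$.

\begin{theorem}[Proof in Section \ref{sec:opt}]\label{T2}
Let $\beta\in(0,1)$. If $\beta\le s$ and $\beta<\gamma_{n,s}$, then there exists $C=C(n,s,\beta)$ such that every minimizing pair in $B_2$ satisfies
\begin{equation}\label{main}
\|u\|_{C^\beta(B_1)}\le C\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy.
\end{equation}
If $\beta>\min\{s,\gamma_{n,s}\}$, then no such constant exists.
\end{theorem}

Either term can realize this minimum, and the loss of regularity does occur for individual minimizers.

\begin{theorem}[Proof in Sections \ref{sec:opt} and \ref{sec:ex}]\label{T3}
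\leavevmode
\begin{itemize}
\item[(i)] Estimate \eqref{main} holds with $\beta=s$ if $n\le7$, and also if $s\ge s_1$, for some $s_1=s_1(n)<1$.
\item[(ii)] There exists $s_0>0$ with the following property. For every $n\ge8$ and $s<s_0$ there is a minimizing pair in $B_1$ such that $u$ is not $C^{0.95\,s}$ in any neighborhood of the origin.
\end{itemize}
\end{theorem}

We do not decide the borderline case $\beta=\gamma_{n,s}\le s$, and we do not claim that $\kappa$ is optimal.

Finally, we classify the blow-up limits and the entire minimizers.

\begin{corollary}\label{Cor}
Let $s\in(0,1)$. If $(u,E)$ is minimizing near $0\in\partial E$, then, as $r\to0$, $u_r\to0$ locally uniformly and $E_r$ subconverges to a perimeter minimizing cone. If $(u,E)$ is minimizing in every ball, then $u$ is constant, and $u\equiv0$ unless $\partial E=\emptyset$.
\end{corollary}

Let us describe the strategy and its sources. At each scale, either the two phases of $u$ have comparable size, or the smaller one vanishes in a ball. Separation phenomena of this kind were found for thin Bernoulli problems in \cite{AP,Al}.

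In the first case we use the Alt--Caffarelli--Friedman argument \cite{ACF}, whose weighted form appears in \cite{TVZ}, with Courant's nodal argument in place of symmetrization. In the second case $E$ is outward minimizing, so its distance function is superharmonic. This idea is taken from the local problems of \cite{DPV}. In both cases $u$ decays faster than $r^{s-\frac12}$, and so the perimeter dominates for every $s$.

For Theorem \ref{T2} we count the non-conical scales, as in \cite{CN}. For Theorem \ref{T3}(ii) we sweep a family of minimizers across the vertex of a Lawson cone, and we use a convexity inequality to show that the family cannot jump over it.

\subsection{Notation and assumptions}
The set $\partial E$ is the measure theoretic boundary, and $E_{int}$ is the open set of points having a neighborhood essentially contained in $E$. We write $v_\pm:=\max\{\pm v,0\}$, $(v)_r$ for the mean of $v$ on $B_r$, and $\B_r^+:=\{|X|<r,\ z>0\}$. The constants $c,C>0$ depend only on $n$, $s$ and the exponents involved.

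We use freely the standard theory of almost minimal boundaries \cite{Ta,Gi}: density estimates, compactness, monotonicity and $\eps$-regularity.

\section{Preliminary results}

We measure the size of a function by
\[
M_r(v;x):=r^{2s}\int_{\R^n}\frac{|v(y)|}{(r+|y-x|)^{n+2s}}\,dy,\qquad M_r(v):=M_r(v;0).
\]
These quantities are comparable for comparable radii and centers at distance $O(r)$. For $R\ge r$, the contribution of $\Co B_R$ to $M_r(v)$ is at most $C(r/R)^{2s}M_R(v)$. Summing over dyadic annuli, for $0\le\beta<2s$ we get
\begin{equation}\label{sum}
(|v|)_\rho\le A\rho^\beta\quad\text{for all }\rho\in[r,1]\qquad\Longrightarrow\qquad M_r(v)\le C\big(A+M_1(v)\big)r^\beta.
\end{equation}
If $\Nl(u,\Omega)<\infty$, then $\int u^2(1+|y|)^{-n-2s}<\infty$; see \cite[Section 6.2]{Lo}. By the Cauchy--Schwarz inequality, $M_r(u)$ is then finite and
\begin{equation}\label{growth}
M_R(u)=o(R^s)\qquad\text{as }R\to\infty.
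\end{equation}

Let $K(x):=|x|^{-n-2s}$. For $\phi\in H^s(\R^n)$ compactly supported in $\Omega$, we write
\[
\langle Lv,\phi\rangle=\En(v,\phi):=\iint(v(x)-v(y))(\phi(x)-\phi(y))K(x-y)\,dx\,dy.
\]
Thus $L$ is a positive multiple of $(-\Delta)^s$. We recall two facts from \cite[Section 2]{Sil}.
\begin{itemize}
\item[(L1)] There is a probability density $\omega$, comparable to $(1+|y|)^{-n-2s}$, such that $Lv\le0$ near $\overline{B_r(x)}$ implies $v(x)\le\int v(x+ry)\,\omega(y)\,dy$.
\item[(L2)] If $\sigma<\min\{1,2s\}$, then $\|v\|_{C^\sigma(B_{1/2})}\le C\big(\|Lv\|_{L^\infty(B_1)}+\|v\|_{L^\infty(B_1)}+M_1(v)\big)$.
\end{itemize}

Let $(u,E)$ be minimizing in $\Omega$. Varying $u$ with $E$ fixed, we find
\begin{equation}\label{EL}
\En(u,\phi)=0\ \text{ if }|\phi|\le C|u|,\qquad
\En(u,\phi)\ge0\ \text{ if }\phi\ge0\text{ and }\phi=0\text{ a.e.\ in }\Co E.
\end{equation}

\begin{lemma}\label{basic}
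We have $Lu_\pm\le0$ in $\Omega$. If $B_{4r}\subseteq\Omega$, then
\begin{gather}
\sup_{B_{3r}}u_\pm\le CM_r(u_\pm),\label{sup}\\
\Per(E,B_r)\le\Per(F,B_r)+Cr^{n-2s}M_r(u)^2\qquad\text{whenever }E\Delta F\Subset B_r.\label{am}
\end{gather}
If moreover $B_r\cap\partial E=\emptyset$, then $[u]_{C^s(B_{r/2})}\le Cr^{-s}M_r(u)$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\Omega)$, $\phi:=\min\{\zeta,u_+/\eps\}$ and $\psi:=\zeta-\phi=(\zeta-u_+/\eps)_+$. By \eqref{EL}, $\En(u_+,\phi)=\En(u_-,\phi)\le0$. Also $\En(\zeta-u_+/\eps,\psi)\ge\En(\psi,\psi)$, so
\[
\En(u_+,\psi)\le\eps\big(\En(\zeta,\psi)-\En(\psi,\psi)\big)\le\tfrac\eps4\En(\zeta,\zeta).
\]
Adding and letting $\eps\to0$ gives $Lu_+\le0$. The same holds for $u_-$, and \eqref{sup} follows from (L1).

Let $\eta$ be a cutoff between $B_r$ and $B_{2r}$. The pair $((1-\eta)u,F)$ is admissible. Since $\En(u,\eta u)=\En(u,\eta^2u)=0$, its nonlocal energy exceeds that of $u$ by
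\[
\En(\eta u,\eta u)=\iint u(x)u(y)(\eta(x)-\eta(y))^2K(x-y)\,dx\,dy\le Cr^{n-2s}M_r(u)^2.
\]
This proves \eqref{am}.

Finally, suppose for instance that $B_r\subseteq E$. Then $0\le Lu\le-Lu_-=2\int u_-(y)K(\cdot-y)\,dy$ in $B_r$, and (L2) gives the last claim.
\end{proof}

Let $\beta\le s$ and let $(u,E)$ be minimizing in $B_8$. Use the last claim of Lemma \ref{basic} for pairs of points whose distance is small compared with their distance from $\partial E$, and \eqref{sup} for the other pairs. This gives
\begin{equation}\label{holder}
M_r(u;x)\le Ar^\beta\ \text{ for all }x\in\partial E\cap B_2,\ r\le1\quad\Longrightarrow\quad\|u\|_{C^\beta(B_1)}\le C\big(A+M_1(u)\big).
\end{equation}

We denote by $U$ the extension of $u$ introduced in \cite{CS}. It satisfies
\begin{equation}\label{ext}
c_{n,s}\int z^a\nabla U\cdot\nabla\Phi\,dX=\En(u,\Phi(\cdot,0))
\end{equation}
for finite energy functions $\Phi$ compactly supported in $\Omega\times[0,\infty)$. By \cite[Proposition 6.1.4]{Lo}, the minimality of $(u,E)$ is equivalent to the local minimality of $(U,E)$ for $c_{n,s}\int z^a|\nabla U|^2+\Per(E)$. If $B_{4r}\subseteq\Omega$, then \eqref{sup} and the test function $\eta^2U$ give
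\begin{equation}\label{cacc}
\sup_{\B_{2r}^+}|U|\le CM_r(u),\qquad\int_{\B_r^+}z^a|\nabla U|^2\le Cr^{n-2s}M_r(u)^2.
\end{equation}

We also record three properties of \eqref{gamma}.
\begin{itemize}
\item By the compactness of the embedding and of the trace, the infimum is attained and $\gamma_s$ is lower semicontinuous under $L^1(\Sp^{n-1})$ convergence.
\item By Poincar\'e's inequality, a positive lower bound for $\Ha^{n-1}(\Sp^{n-1}\setminus A)$ gives one for $\gamma_s(A)$.
\item For a half-space $\gamma_s=s$, since the extension of $(x_n)_+^s$ is a positive eigenfunction.
\end{itemize}

\section{Decay estimates at the free boundary}

\subsection{Separation of the phases}

\begin{lemma}\label{sep}
There exists $\eps_0\in(0,1)$ with the following property. If $(u,E)$ is minimizing in $B_{4r}$ and $M_r(u_-)\le\eps_0M_r(u_+)$, then $u\ge0$ in $B_r$ and $Lu=0$ in $E_{int}\cap B_{r/2}$.
\end{lemma}

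\begin{proof}
We may take $r=1$ and $u\not\equiv0$. Let $m:=\sup_{B_3}u_-\le CM_1(u_-)$ and let $\eta$ be a cutoff between $B_1$ and $B_2$. Set $g:=u_-\chi_{B_3}-m(1-\eta)$. Then $g_+\le u_-$, and $g_+$ vanishes outside $B_2$. By \eqref{EL},
\[
\En(u_-,g_+)=\En(u_+,g_+)=-2\iint g_+(x)u_+(y)K(x-y)\le-cM_1(u_+)\int g_+.
\]
Since $|L(g-u_-)|\le CM_1(u_-)$ in $B_2$, we get
\[
0\le\En(g,g_+)\le\big(CM_1(u_-)-cM_1(u_+)\big)\int g_+.
\]
For small $\eps_0$ this forces $g_+=0$, that is, $u_-=0$ in $B_1$.

Let now $x\in E_{int}\cap B_{1/2}$. Near $x$, the function $u$ is continuous and $Lu\ge0$. For small $t$, (L1) gives $u(x)\ge t^{2s}(cM_1(u_+)-CM_1(u_-))>0$. Hence $Lu=0$ near $x$, by \eqref{EL}.
\end{proof}

We call a radius $r$ \emph{balanced} if $M_r(u_\pm)>\eps_0M_r(u_\mp)$ for both choices of sign, and \emph{unbalanced} otherwise.

\subsection{The two-phase regime}
Let $\gamma_\pm(t)\ge0$ be such that $\gamma_\pm(t)(\gamma_\pm(t)+N)$ is the Rayleigh quotient in \eqref{gamma} of $U_\pm(t\,\cdot)|_{\Sp_+}$. We set $\gamma_\pm(t):=+\infty$ if this function vanishes.

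\begin{lemma}\label{acf}
Let $(u,E)$ be minimizing in $B_4$. For a.e.\ $t\in(0,1)$,
\begin{equation}\label{courant}
\gamma_+(t)\ge\gamma_s(E_t),\qquad\gamma_-(t)\ge\gamma_s(\Co E_t),\qquad\max\{\gamma_+(t),\gamma_-(t)\}\ge1.
\end{equation}
Moreover, for every $r\le1$,
\begin{equation}\label{dec}
\frac{|\{u_\pm=0\}\cap B_r|}{|B_r|}\,(u_\pm)_r\le CM_1(u)\exp\Big(-\int_r^1\gamma_\pm(t)\,\frac{dt}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities in \eqref{courant} hold by definition. Homogeneous finite energy solutions of $\dv(|z|^a\nabla P)=0$ which are even in $z$ are polynomials \cite[Lemma 2.7]{CSS}. So the Rayleigh quotient of a function with zero weighted mean is at least $N+1$. If both $U_\pm(t\,\cdot)$ are nontrivial, some combination $U_+-cU_-$ has zero mean on the half-sphere. Since $U_+U_-=0$, one of the two quotients is at least $N+1$. This proves \eqref{courant}.

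Let $V:=U_\pm$, and set
\[
h(t):=\int_{\Sp_+}z^aV(t\,\cdot)^2,\qquad I(t):=\int_{\B_t^+}z^a|\nabla V|^2|X|^{-N}.
\]
By \eqref{EL} and \eqref{ext}, $\int z^a\nabla V\cdot\nabla(\eta V)=0$ for Lipschitz cutoffs $\eta$. We take $\eta=(\max\{|X|,\eps\}^{-N}-t^{-N})_+$ with $\eps\to0$, and then $\eta\to\chi_{\B_t^+}$. For a.e.\ $t$ we obtain
\[
\int_{\B_t^+}z^a|\nabla V|^2\big(|X|^{-N}-t^{-N}\big)\le\frac N2h(t),\qquad t^{-N}\int_{\B_t^+}z^a|\nabla V|^2=\frac t2h'(t).
\]
The first inequality, with $t=2$, gives $I(1)\le CM_1(u)^2$. Together they give $2I\le th'+Nh$. Writing $\gamma=\gamma_\pm(t)$, we deduce that
\[
tI'(t)=\int_{\Sp_+}z^a\big(t\,\partial_t[V(t\,\cdot)]\big)^2+\gamma^2h+\gamma Nh\ge\gamma\,(th'+Nh)\ge2\gamma I(t).
\]
Hence $I(r)^{1/2}$ is bounded by the right-hand side of \eqref{dec}. The left-hand side is at most $(|u_\pm-(u_\pm)_r|)_r$, which is at most $CI(r)^{1/2}$ by the trace Poincar\'e inequality.
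\end{proof}

\begin{lemma}\label{two}
Let $(u,E)$ be minimizing in $B_4$, and let $\beta\in(0,2s)$ and $r\in(0,1)$. Suppose that all radii in $(r,1)$ are balanced and that $\gamma_++\gamma_-\ge2\beta$ a.e.\ in $(r,1)$. Then $M_r(u)\le Cr^\beta M_1(u)$.
\end{lemma}

\begin{proof}
Let $\rho\in[r,1]$ maximize $\rho^{-\beta}M_\rho(u)$, and set $m:=M_\rho(u)$. It suffices to prove that $m\le C\rho^\beta M_1(u)$. Let $R:=\Lambda\rho$, with $\Lambda$ a large constant. We may assume that $R\le1$, since otherwise $m\le CM_1(u)$.

By continuity in the radius, $M_\rho(u_\pm)\ge\eps_0m/2$. The contribution of $\Co B_R$ to these quantities is at most $C\Lambda^{-2s}M_R(u)\le C\Lambda^{\beta-2s}m\le\eps_0m/4$. Hence $(u_\pm)_R\ge cm$.

Since $\sup_{B_R}|u|\le CM_R(u)\le Cm$, each of the sets $\{u>0\}$ and $\{u<0\}$ fills a fixed fraction of $B_R$. Multiplying the two inequalities \eqref{dec}, we get $m^2\le CM_1(u)^2R^{2\beta}$.
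\end{proof}

\subsection{The one-phase regime}
We say that $E$ is \emph{outward minimizing} in $\Omega$ if $\Per(E,\Omega)\le\Per(F,\Omega)$ whenever $F\supseteq E$ and $F\setminus E\Subset\Omega$. The next lemma is a local form of \cite[Lemma 5.3]{DPV}.

\begin{lemma}\label{dist}
If $E$ is outward minimizing in $B_4$ and $0\in\partial E$, then $d:=\dist(\cdot,\Co E_{int})$ is superharmonic in $E_{int}\cap B_2$.
\end{lemma}

\begin{proof}
Otherwise, a smooth $\varphi$ touches $d$ strictly from below at some $x\in E_{int}\cap B_2$, with $\Delta\varphi(x)>0$. Let $y\in\partial E\cap B_4$ be a nearest point to $x$, and let $e:=(x-y)/|x-y|$. Since $\varphi\le|\cdot-y|$ with equality at $x$, we have $\nabla\varphi(x)=e$ and $\partial_{ee}\varphi(x)\le0$.

Set $\psi:=\varphi(\cdot+x-y)-d(x)$ and $Y:=-\nabla\psi/|\nabla\psi|$. In a small ball $B$ around $y$ we have $\dv Y<0$ and, by the triangle inequality, $\psi<d$ except at $y$. So for small $\eps$ the set $A:=(B\cap\{\psi>-\eps\})\setminus E$ is compactly contained in $B$ and has positive measure. For a.e.\ such $\eps$, the divergence theorem gives $\Per(E\cup A,B)-\Per(E,B)\le\int_A\dv Y<0$, a contradiction.
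\end{proof}

\begin{lemma}\label{one}
There exists $\beta>\max\{0,s-\frac12\}$ with the following property. If $(u,E)$ is minimizing in $B_8$, $u\ge0$ in $B_8$ and $0\in\partial E$, then $M_r(u)\le Cr^\beta M_1(u)$ for $r\le1$.
\end{lemma}

\begin{proof}
Enlarging $E$ inside $B_8$ preserves admissibility, so $E$ is outward minimizing. Let $y\in\partial E\cap B_4$ and $\rho\le1$. Comparison with $E\cup B_\rho(y)$ and the isoperimetric inequality give, as usual, $|B_\rho(y)\setminus E|\ge c\rho^n$.

Thus $\Ha^{n-1}(\partial B_t(y)\setminus E)\ge ct^{n-1}$ for a set of radii $t\in(c\rho,\rho)$ of measure at least $c\rho$. At these radii, the exponent $\gamma_+$ centered at $y$ is bounded below. By \eqref{dec} and \eqref{sum}, there is $\beta_1\in(0,s)$ such that $M_r(u;y)\le Cr^{\beta_1}M_1(u)$. This settles the case $s\le1/2$.

Let $s>1/2$ and fix $\beta\in(s-\frac12,2s-1)$. We have just shown that $0\le u\le CM_1(u)d^{\beta_1}$ in $B_2$. Hence $U\to0$ uniformly in $\B_1^+$ as $\varrho:=(d(x)^2+z^2)^{1/2}\to0$.

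By Lemma \ref{dist}, $\Delta(d^2)\le2$ in the sense of distributions in $B_2$. Also $|\nabla\varrho|=1$ a.e. Therefore, weakly in $\{\varrho>0\}$, and with no flux through $\{z=0,\ d>0\}$,
\[
z^{-a}\dv(z^a\nabla\varrho^\beta)\le-\beta(2s-1-\beta)\varrho^{\beta-2}.
\]
In $\B_1^+$ we have $\varrho\le|X|\le1$. So $W:=\varrho^\beta+\mu|X|^2$ is still a supersolution there, for a small constant $\mu>0$.

Let $A:=\mu^{-1}\sup_{\B_1^+}|U|$ and $\Phi:=(U-AW-\eps)_+$. This function vanishes near $\{\varrho=0\}$ and near $\Sp_+$, and its trace lies between $0$ and $u$. By \eqref{EL} and \eqref{ext},
\[
\int z^a|\nabla\Phi|^2=\int z^a\nabla(U-AW)\cdot\nabla\Phi\le0.
\]
Hence $U\le AW$. In particular $u\le CM_1(u)|x|^\beta$ in $B_1$, and we conclude by \eqref{sum}.
\end{proof}

\begin{prop}\label{decay}
There exists $\alpha\in(0,s]$, with $\delta:=\alpha-s+\frac12>0$, such that the following holds. If $(u,E)$ is minimizing in $B_4$ and $0\in\partial E$, then $M_r(u)\le Cr^\alpha M_1(u)$ for $r\le1$.
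\end{prop}

\begin{proof}
Let $\alpha:=\min\{\beta,s,\frac12\}$, with $\beta$ as in Lemma \ref{one}. Let $\rho$ be the largest unbalanced radius in $[r,1]$, or $\rho:=r$ if there is none. By \eqref{courant}, $\gamma_++\gamma_-\ge1\ge2\alpha$. So Lemma \ref{two} gives $M_\rho(u)\le C\rho^\alpha M_1(u)$.

If $\rho>r$, then $u$ has a sign in $B_\rho$, by Lemma \ref{sep}. Applying Lemma \ref{one} to a rescaling of $(u,E)$ or of $(-u,\Co E)$, we get $M_r(u)\le C(r/\rho)^\alpha M_\rho(u)$.
\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

We fix $0<\kappa<\min\{\delta,s,\frac{1-s}2\}$.

\begin{prop}\label{flat}
There exists $\eps_1>0$ with the following property. Let $(u,E)$ be minimizing in $B_8$, and let $\partial E\cap B_8$ be a graph with $C^{1,\kappa}$ norm at most $\eps_1$. Then
\[
M_r(u;x)\le Cr^sM_1(u)\qquad\text{for all }x\in\partial E\cap B_2,\ r\le1.
\]
Moreover, there are $q_\pm\in C^\kappa(\partial E\cap B_2)$, with $q_+q_-=0$, such that
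\begin{equation}\label{bu}
r^{-s}u(x+ry)\to q_+(x)\,(y\cdot\nu(x))_-^s-q_-(x)\,(y\cdot\nu(x))_+^s
\end{equation}
locally uniformly in $y$, as $r\to0$.
\end{prop}

\begin{proof}
We take $x$ as the center and write $M:=M_1(u)$. By lower semicontinuity, if $\eps_1$ is small, the exponents $\gamma_s$ of the slices of $E$ and $\Co E$ are at least $2s+2\kappa-1$, a number smaller than $s$. So \eqref{courant} gives $\gamma_++\gamma_-\ge2(s+\kappa)$.

Let $r_x$ be the largest unbalanced radius in $(0,1]$, or $0$ if there is none. By Lemma \ref{two},
\begin{equation}\label{above}
M_r(u;x)\le CMr^{s+\kappa}\qquad\text{for }r_x\le r\le1.
\end{equation}
If $r_x=0$, then \eqref{bu} holds with $q_\pm(x)=0$.

Otherwise, suppose for instance that the positive phase dominates. By Lemma \ref{sep}, in $B_{r_x/2}(x)$ we have $Lu=0$ in $E_{int}$ and $u=0$ elsewhere. We use \cite[Theorem 1.2]{RS}: in a $C^{1,\kappa}$ domain with $\kappa<s$, if $v$ and $Lv$ are bounded and $v$ vanishes locally outside the domain, then $v/d^s$ is $C^\kappa$ up to the boundary, with a linear estimate. We apply it to a rescaling of $u\chi_{B_{r_x}(x)}$. In $\overline E\cap B_{r_x/4}(x)$ we obtain
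\begin{equation}\label{below}
\|u/d^s\|_{L^\infty}+r_x^\kappa[u/d^s]_{C^\kappa}\le Cr_x^{-s}M_{r_x}(u;x)\le CMr_x^\kappa.
\end{equation}
This gives \eqref{bu} with $q_-(x)=0$. Together with \eqref{above} and \eqref{sum}, it also gives the bound for $M_r$.

Let $x,x'\in\partial E\cap B_2$. If $4|x-x'|<\max\{r_x,r_{x'}\}$, then $|q_\pm(x)-q_\pm(x')|\le CM|x-x'|^\kappa$ by \eqref{below}. Otherwise, the same bound follows from $q_\pm(x)\le CMr_x^\kappa$ and $q_\pm(x')\le CMr_{x'}^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{am} and Proposition \ref{decay}, locally uniformly in $\Omega$ we have
\begin{equation}\label{am2}
\Per(E,B_r(x))\le\Per(F,B_r(x))+C'r^{n-1+2\delta}\qquad\text{whenever }E\Delta F\Subset B_r(x).
\end{equation}
For balls which miss $\partial E$ this is trivial. By \cite{Ta}, $\partial^*E$ is relatively open in $\partial E$ and of class $C^{1,\delta}$, and (i) holds. Claim (ii) follows from \eqref{holder} and Propositions \ref{decay} and \ref{flat}, after rescaling around each regular point. Proposition \ref{flat} also gives the properties of $q_\pm$.

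We now derive the free boundary condition. Let $Y$ be a smooth, compactly supported vector field in $\R^{n+1}$ with vanishing $z$-component. Deforming $(U,E)$ along $Y$, we find
\[
\int_{\partial^*E}\dv_EY\,d\Ha^{n-1}=c_{n,s}T(U,Y),\qquad T(U,Y):=\int z^a\big(2\nabla U\cdot DY\nabla U-|\nabla U|^2\dv Y\big).
\]
Near a regular point, write $E=\{x_n<f(x')\}$, and regard $H=-\dv\big(\nabla f/\sqrt{1+|\nabla f|^2}\big)$ as a distribution. Take $Y=\varphi(x')\chi(x_n,z)e_n$, where $\int\varphi=1$ and $\chi=1$ on a large ball. For $x\in\partial E$, let $V_r:=r^{-s}U((x,0)+r\,\cdot)$. Using the field $Y((\cdot-(x,0))/r)$, we get
\begin{equation}\label{moll}
\big\langle H,\,r^{1-n}\varphi((\cdot-x')/r)\big\rangle=c_{n,s}T(V_r,Y).
\end{equation}
By \eqref{cacc} and Proposition \ref{flat}, the right-hand side is bounded uniformly in $x$ and $r$.

By \eqref{bu} and the bound for $M_r$, the functions $V_r$ converge locally uniformly to the extension $V_0$ of the limit in \eqref{bu}. The identity $\int z^a\eta|\nabla V|^2=-\int z^aV\nabla V\cdot\nabla\eta$ holds for every $V_r$ and for $V_0$. So the gradients converge strongly, and $T(V_r,Y)\to T(V_0,Y)$.

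Suppose that $q_-(x)=0$. In the polar coordinates $(-y\cdot\nu,z)=\rho(\cos\vartheta,\sin\vartheta)$ we have $V_0=q_+\rho^s\cos^{2s}(\vartheta/2)$. For $i\le n$, the field $z^a(2\partial_iV_0\nabla V_0-|\nabla V_0|^2e_i)$ is divergence free in $\{\rho>0\}$ and has no flux through $\{z=0,\ \rho>0\}$. Integrating by parts in $\{\rho>\eps\}$ and letting $\eps\to0$ gives
\[
T(V_0,Y)=b_s\,q_+^2\int_{\nu^\perp}Y\cdot\nu\,d\Ha^{n-1}=b_s\,q_+^2,\qquad b_s:=s^2\int_0^\pi\Big(2\tan\frac\vartheta2\Big)^ad\vartheta.
\]
The case $q_+(x)=0$ is symmetric. By \eqref{moll} and dominated convergence, $H=c_{n,s}b_s(q_+^2-q_-^2)$. This function is $C^\kappa$, so $f\in C^{2,\kappa}$ by Schauder theory.
\end{proof}

\section{Optimal regularity of the minimizers}\label{sec:opt}

\subsection{The H\"older estimate}
We first treat the scales at which the nonlocal energy dominates.

\begin{lemma}\label{large}
There exist $\theta\in(0,1)$ and $\Lambda>0$ with the following property. If $(u,E)$ is minimizing in $B_8$, $0\in\partial E$ and $M_1(u)\ge\Lambda$, then $M_\theta(u)\le\theta^sM_1(u)$.
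\end{lemma}

\begin{proof}
Consider such pairs $(u_k,E_k)$ with $m_k:=M_1(u_k)\to\infty$, and let $v_k:=u_k/m_k$. By Proposition \ref{decay}, \eqref{holder} and the proof of Lemma \ref{basic}, the $v_k$ are bounded in $C^\alpha(B_1)\cap H^s(B_1)$, and $v_k(0)=0$.

We claim that $\En(v_k,\phi)\to0$ for every $\phi\in C_c^\infty(B_{1/2})$. Let $\eta\in C_c^\infty(B_1)$ be a cutoff equal to $1$ in $B_{3/4}$. Given $\tau>0$, set
\[
w:=v_k+\phi,\qquad w^\tau:=\operatorname{sign}(w)\,(|w|-\tau\eta)_+.
\]
Since $|w^\tau(x)-w^\tau(y)|\le|w(x)-w(y)|+\tau|\eta(x)-\eta(y)|$, we have $\Nl(w^\tau,B_8)\le\Nl(w,B_8)+O(\tau)$, uniformly in $k$.

Cover $B_{1/2}$ by cubes of a grid, contained in $B_{3/4}$ and so small that $w$ oscillates by less than $\tau$ on each of them. The grid can be chosen independent of $k$, and $w^\tau$ has one sign on each cube. Let $F$ agree with $E_k$ outside the cubes, and assign each cube to $F$ or to $\Co F$ according to that sign. Then $(m_kw^\tau,F)$ is admissible, and $\Per(F,B_8)\le\Per(E_k,B_8)+C_{\tau,\phi}$.

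Minimality gives
\[
2\En(v_k,\phi)+\En(\phi,\phi)\ge-O(\tau)-C_{\tau,\phi}\,m_k^{-2}.
\]
Let $k\to\infty$, then $\tau\to0$. Replacing $\phi$ by $\pm t\phi$ and letting $t\to0$ proves the claim.

Along a subsequence, $v_k\chi_{B_1}\to v$ uniformly. By the claim, $|Lv|\le C$ in $B_{1/2}$. Fix $\sigma\in(s,\min\{1,2s\})$. By (L2), $|v|\le C|x|^\sigma$. Hence $\limsup_kM_\theta(v_k)\le C_0\theta^\sigma$ for every $\theta\in(0,1)$, with $C_0=C_0(n,s)$. The lemma follows by contradiction, once $\theta$ is chosen with $C_0\theta^\sigma<\theta^s$.
\end{proof}

\begin{lemma}\label{small}
Let $0<\beta\le s$ and $\beta<\gamma_{n,s}$. If $(u,E)$ is minimizing in $B_8$, $0\in\partial E$ and $M_1(u)\le\Lambda$, then $M_r(u)\le Cr^\beta M_1(u)$ for $r\le1$.
\end{lemma}

\begin{proof}
Now \eqref{am2} holds in $B_2$ with a constant depending only on $n$ and $s$. For a large $C$, the function
\[
\Theta(t):=\frac{\Per(E,B_t)}{\omega_{n-1}t^{n-1}}+Ct^{2\delta}
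\]
is nondecreasing and bounded on $(0,1]$, and $\Theta(t)\ge1+t^{2\delta}$. Here $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

By compactness and $\eps$-regularity, there is $\eps_2>0$ such that $E_{t/16}$ satisfies the hypothesis of Proposition \ref{flat} whenever $\Theta(t)\le1+\eps_2$. Let $r_1$ be the supremum of such $t\le1$, or $0$ if there is none. Then
\begin{equation}\label{r1}
M_r(u)\le C(r/r_1)^sM_{r_1}(u)\qquad\text{for }0<r\le r_1.
\end{equation}

We claim that, for some $\eps_3>0$,
\[
r_1<t<\eps_3\quad\text{and}\quad\Theta(t/\eps_3)-\Theta(\eps_3t)\le\eps_3\qquad\Longrightarrow\qquad\min\{\gamma_s(E_t),\gamma_s(\Co E_t)\}\ge\beta.
\]
Indeed, a sequence of counterexamples $E_t$ with $\eps_3\to0$ subconverges to an entire perimeter minimizer $\Gamma$ whose density ratio is constant and at least $1+\eps_2$. So $\Gamma$ and $\Co\Gamma$ are singular cones. The boundaries converge locally in the Hausdorff distance, hence the slices converge in $L^1(\Sp^{n-1})$. Lower semicontinuity then gives $\gamma_{n,s}\le\beta$, a contradiction.

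Since $\Theta$ is monotone and bounded, $\int_0^{\eps_3}\big(\Theta(t/\eps_3)-\Theta(\eps_3t)\big)\,dt/t\le C$. Therefore $\gamma_\pm\ge\beta$ on $(r_1,1)$, outside a set of bounded measure with respect to $dt/t$. By the density estimates, \eqref{dec} and \eqref{sum}, we get $M_r(u)\le Cr^\beta M_1(u)$ for $r\ge r_1$. We conclude by \eqref{r1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, first part]
By scaling and covering, we may assume that the pair is minimizing in $B_{10}$. Take a point of $\partial E\cap B_2$ as the origin. Apply Lemma \ref{large} to the rescalings by $\theta^k$ as long as $M_1(u_{\theta^k})\ge\Lambda$, and then Lemma \ref{small}. This gives $M_r(u)\le Cr^\beta M_1(u)$ for all $r\le1$. Now \eqref{main} follows from \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The first claim follows from Proposition \ref{decay}, \eqref{sup} and \eqref{am2}.

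Let $(u,E)$ be minimizing in every ball. If $\partial E=\emptyset$, then $u$ has one sign, and $Lu=0$ in $\R^n$ by \eqref{EL} and Lemma \ref{basic}. So $u$ is constant, by Liouville's theorem.

Suppose that $0\in\partial E$ and $u\not\equiv0$. By Proposition \ref{decay}, $M_1(u_R)\ge cR^\delta M_1(u)\to\infty$. Lemma \ref{large} then gives $M_{\theta R}(u)\le\theta^sM_R(u)$ for all large $R$, contradicting \eqref{growth}.
\end{proof}

\subsection{Optimality of the exponent}

\begin{lemma}\label{lower}
Let $\Gamma$ be a cone with $\gamma_s(\Gamma)<\min\{\beta,2s\}$, and let $v\in H^s(\R^n)$ be nonnegative and nontrivial. Suppose that $\En(v,\phi)\ge0$ for all $\phi\ge0$ which are supported near the origin and vanish a.e.\ outside $\Gamma$. Then $v$ is not $O(|x|^\beta)$ at the origin.
\end{lemma}

\begin{proof}
Suppose that it is. We may assume that $\beta<2s$, so the extension $V$ is $O(|X|^\beta)$. After rescaling, this bound and the hypothesis hold in the ball of radius $2$.

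Let $\zeta\in C_c^\infty(\{z>0\})$, with $0\le\zeta\le1$, be nontrivial on $\Sp_+$. Let $W$ minimize $\int_{\B_1^+}z^a|\nabla W|^2$ among the functions equal to $\zeta V$ on $\Sp_+$ whose trace vanishes outside $\Gamma$. By comparison, $0<W\le V$ in $\B_1^+$.

Let $f\ge0$ attain $\lambda_s(\Gamma)$, and set $m(t):=\int_{\Sp_+}z^aW(t\,\cdot)f$. Test the equation of $W$ with $\psi(|X|)f(X/|X|)$, and that of $f$ with $W(t\,\cdot)$. This gives $(t^{N+1}m')'=\lambda_s(\Gamma)t^{N-1}m$. Since $m$ is positive and bounded, it is a positive multiple of $t^{\gamma_s(\Gamma)}$. This contradicts $m(t)=O(t^\beta)$.
\end{proof}

We also use the following known fact.
\begin{itemize}
\item[(U)] A perimeter minimizing cone $\Gamma\ne\emptyset,\R^n$ is the only minimizer of the perimeter among the sets which agree with it outside a ball.
\end{itemize}
Indeed, any such minimizer is an entire one. So its reduced boundary is analytic and connected \cite{BG}, and $x\cdot\nu$ vanishes identically on it.

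\begin{proof}[Proof of Theorem \ref{T2}, second part]
Choose a perimeter minimizing cone $\Gamma$, singular or a half-space, with $\gamma_s(\Gamma)<\beta$ and $\gamma_s(\Gamma)\le s$. Fix a nontrivial $0\le g\in C_c^\infty(\Gamma\setminus\overline{B_4})$. Let $(u^\eps,E^\eps)$ minimize
\begin{equation}\label{J}
J(v,F):=\En(v,v)+\Per(F,B_5)
\end{equation}
among the admissible pairs equal to $(\eps g,\Gamma)$ outside $B_4$. It exists by the direct method, and $u^\eps\ge0$ by truncation.

Let $w\ge0$ vanish outside $\Gamma$ and agree with $g$ outside $B_4$. Comparing with $(\eps w,\Gamma)$, we get
\[
0\le\Per(E^\eps,B_5)-\Per(\Gamma,B_5)\le\eps^2\En(w,w)-\En(u^\eps,u^\eps).
\]
By (U), $E^\eps\to\Gamma$. Hence $u^\eps/\eps$ converges weakly to the minimizer $v$ of $\En(w,w)$ among all such $w$. This function satisfies the hypothesis of Lemma \ref{lower}.

If \eqref{main} held, then $v$ would belong to $C^\beta(B_1)$. Since $v$ vanishes outside $\Gamma$, it would be $O(|x|^\beta)$, a contradiction.
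\end{proof}

\subsection{The case of $s$ close to $1$}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
By Theorem \ref{T2}, it is enough to prove that $\gamma_{n,s}\ge1$ for $n\ge8$ and $s$ close to $1$. Suppose not. Then there are $s=s_k\to1$ and singular cones $\Gamma_k$ with $\lambda:=\lambda_s(\Gamma_k)\le N+1$, and $N+1\to n-1$. By compactness and $\eps$-regularity, we may assume that $\Gamma_k$ converges to a singular cone $\Gamma$.

Let $f=f_k$ attain $\lambda$. On $\Sp_+$ we have $z^{-a}\dv(z^a\nabla z^2)=2(1+a)-2(N+2)z^2$. Testing the equation of $f$ with $z^2f$ therefore gives
\begin{equation}\label{conc}
\int_{\Sp_+}z^{a+2}f^2\le(N+2-\lambda)\int_{\Sp_+}z^{a+2}f^2\le(2-2s)\int_{\Sp_+}z^af^2.
\end{equation}
Write the points of $\Sp_+$ as $(\xi\cos t,\sin t)$, with $\xi\in\Sp^{n-1}$. Let $\mu$ be the probability measure proportional to $\sin^at\cos^{n-1}t\,dt$, and normalize $\iint f^2\,d\mu\,d\xi=1$.

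Set $\ell:=(1-s)^{1/4}$. Then $\mu(0,\ell)\to1$, and $\iint_{t>\ell}f^2\,d\mu\,d\xi\to0$ by \eqref{conc}. Since $|f(\xi,t)-f(\xi,0)|^2\le Ct^{2s}\int_0^t\tau^a|\partial_\tau f|^2d\tau$, we also have $\iint_{t<\ell}|f-f(\cdot,0)|^2\,d\mu\,d\xi\le C\ell^2$, with $C$ independent of $k$.

Hence the $\mu$-averages of $f_k$ over $t\in(0,\ell)$ subconverge, weakly in $H^1(\Sp^{n-1})$, to a function $g$ such that
\[
\int g^2=1,\qquad\int|\nabla g|^2\le n-1,\qquad g=0\ \text{ a.e.\ outside }\Gamma.
\]
The density estimates for $\Co\Gamma$ imply that $g\in H_0^1(\Gamma_{int}\cap\Sp^{n-1})$. So some component $D$ of this set has first Dirichlet eigenvalue $\lambda_D\le n-1$. Let $\varphi>0$ be its eigenfunction.

By Lemma \ref{dist}, the $1$-homogeneous function $d:=\dist(\cdot,\Co\Gamma)$ satisfies $\sigma:=-\Delta_{\Sp^{n-1}}d-(n-1)d\ge0$ in $D$. Since $\langle\sigma,\varphi\rangle=(\lambda_D-n+1)\int\varphi d\le0$, we get $\sigma=0$.

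Thus $d$ is harmonic in the cone over $D$, and $|\nabla d|=1$ there, so $d$ is linear there. Hence $\Gamma$ contains a half-space. By \cite[Theorem 15.5]{Gi} it is a half-space, a contradiction.
\end{proof}

\section{A minimizer which is not of class $C^s$}\label{sec:ex}

In $\R^8=\R^3\times\R^5$ we write $x=(x',x'')$, $|x'|=r\sin\phi$, $|x''|=r\cos\phi$ and $\tau:=\log r$. \emph{Invariant} means invariant under $O(3)\times O(5)$. Let $\sin^2\phi_0=1/3$ and
\[
\Gamma:=\{\phi>\phi_0\},\qquad\Gamma_f:=\{\phi>\phi_0+f(\tau)\}.
\]
Up to a constant factor, the perimeter of $\Gamma_f$ is
\begin{equation}\label{per}
\int e^{7\tau}w(f)\sqrt{1+f'^2}\,d\tau,\qquad w(f):=\sin^2(\phi_0+f)\cos^4(\phi_0+f).
\end{equation}
Here $w'(0)=0$ and $w''(0)=-12\,w(0)$.

The Lawson cone $\Gamma$ is strictly minimizing; see \cite{Lin,Liu}. By \cite[Theorems 2.1 and 3.2]{HS}, each of its sides is foliated by the dilates of a unique smooth minimizer, which approaches $\partial\Gamma$ at the slower of the two rates allowed by the Jacobi equation.

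\begin{lemma}\label{class}
Let $G\subseteq\R^8$ be an invariant entire perimeter minimizer.
\begin{itemize}
\item[(i)] If $0\in\partial G$, then $G=\Gamma$ or $G=\Co\Gamma$.
\item[(ii)] If $G=\Gamma_f$ outside a ball, with $|f|+|f'|$ small, then $\lim_{\tau\to\infty}e^{3\tau}f(\tau)$ exists and determines $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The only invariant minimal hypercone is $\partial\Gamma$. So in (i) the densities at the origin and at infinity agree, and $G$ is a cone.

In (ii), $f$ solves the Euler--Lagrange equation of \eqref{per}. This equation is autonomous, and its linearization $f''+7f'+12f=0$ has exponents $-3$ and $-4$. So the limit exists. The leaves of the foliation are invariant by uniqueness, and their limits are nonzero. Together with $\Gamma$, they realize every real limit exactly once. By comparison, $G$ lies between any two leaves whose limits enclose its own. Hence $G$ is the leaf with the same limit.
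\end{proof}

The convexity inequality that we need is the following. Here we regard $J$ in \eqref{J} as a function of the extension, that is, $J(V,F)=c_{8,s}\int z^a|\nabla V|^2+\Per(F,B_5)$.

\begin{lemma}\label{convex}
Let $s<1/2$. There exists $\eta>0$ with the following property. Let $|f^\pm|+|(f^\pm)'|\le\eta$, and suppose that $h:=f^+-f^-$ vanishes for $r\ge2$ and for small $r$. Let $V^\pm\ge0$ have finite energy and traces vanishing outside $\Gamma_{f^\pm}$, and suppose that
\begin{equation}\label{morrey}
\int_{(x,0)+\B_\rho^+}z^a|\nabla V^\pm|^2\le\eta\,\rho^{8-2s}\qquad\text{for all }x\in B_3,\ \rho>0.
\end{equation}
Set $f:=(f^++f^-)/2$. Then there is $V\ge0$, with trace vanishing outside $\Gamma_f$, such that
\[
J(V,\Gamma_f)\le\frac{J(V^+,\Gamma_{f^+})+J(V^-,\Gamma_{f^-})}2-c\int e^{7\tau}h^2\,d\tau.
\]
If the traces of $V^\pm$ agree outside $B_4$ with a function supported in $\{\phi>\phi_0+\frac15\}$, so does the trace of $V$.
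\end{lemma}

\begin{proof}
Let $\|h\|^2:=\int e^{7\tau}(h^2+h'^2)\,d\tau$. The Hessian of $w(f)\sqrt{1+p^2}$ is $w(0)\operatorname{diag}(-12,1)+O(\eta)$. Hardy's inequality gives $\int e^{7\tau}h'^2\ge\frac{49}4\int e^{7\tau}h^2$, and $\frac{49}4>12$. So the perimeter of $\Gamma_f$ is at most the average of the perimeters of $\Gamma_{f^\pm}$, minus $c\|h\|^2$.

To treat the energy, we pull everything back to $\Gamma$. Let $\sigma:=|\phi-\phi_0|+z/r$. Let $\chi$ be a cutoff with $\chi(0)=1$, supported in $[0,\frac1{10})$, and let $k_\sigma$ be a standard mollifier of width $\sigma$. For a Lipschitz function $b(\tau)$, set
\[
\psi_b:=\chi(\sigma)\,(k_\sigma*b)(\tau),\qquad j_b:=(\psi_b,\,r\nabla\psi_b).
\]
Then $j_b$ is linear in $b$, and
\begin{equation}\label{jet}
|j_b|^2\le\frac C\sigma\int_{\tau-\sigma}^{\tau+\sigma}(b^2+b'^2).
\end{equation}
Let $P_b$ be the map of $\R^9_+$ which replaces $\phi$ by $\phi+\psi_b$ and preserves $r$, $z$, $x'/|x'|$ and $x''/|x''|$. If $|b|+|b'|\le\eta$, this map is bi-Lipschitz, and on $\{z=0\}$ it sends $\Gamma$ onto $\Gamma_b$. Moreover,
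\[
\int z^a|\nabla(W\circ P_b^{-1})|^2=\int z^aA(X,j_b)\nabla W\cdot\nabla W,
\]
where the matrix $A(X,j)$ is smooth in $j$, uniformly in $X$, and $A(X,0)$ is the identity.

Set $W^\pm:=V^\pm\circ P_{f^\pm}$ and $V:=\frac12(W^++W^-)\circ P_f^{-1}$. This function has the required trace. For small $j$, the second derivative of $A(X,j)p\cdot p$ in a direction $(\dot j,\dot p)$ is at least
\[
|\dot p|^2-C|\dot j||\dot p||p|-C|\dot j|^2|p|^2\ge-C|\dot j|^2|p|^2.
\]
So the energy of $V$ exceeds the average of the energies of $V^\pm$ by at most
\[
C\int z^a|j_h|^2\big(|\nabla W^+|^2+|\nabla W^-|^2\big).
\]

Split the support of $j_h$ into cells $\{\ell/2<\sigma\le\ell,\ \tau\in I\}$, where $\ell$ is dyadic and $I$ is a dyadic interval of length $\ell$. The image of a cell under $P_{f^\pm}$ is covered by $C\ell^{-6}$ half-balls of radius $Cr\ell$ centered on $B_3\times\{0\}$, where $r\simeq e^\tau$ on $I$. By \eqref{morrey}, the energy of $W^\pm$ in the cell is at most $C\eta\,r^{8-2s}\ell^{2-2s}\le C\eta\,r^7\ell^{2-2s}$.

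By \eqref{jet}, the excess is thus at most $C\eta\sum_\ell\ell^{1-2s}\|h\|^2\le C\eta\|h\|^2$. For small $\eta$, it is absorbed by the gain in perimeter.
\end{proof}

\begin{prop}\label{sing}
For every $s<1/2$ there is a minimizing pair in $B_{1/2}\subseteq\R^8$ such that $u\in H^s(\R^8)\cap L^\infty(\R^8)$ is nonnegative and nontrivial, $0\in\partial E$, and $E_r\to\Gamma$ as $r\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary problem.} Choose invariant sets $G^-\subseteq\Gamma\subseteq G^+$ with smooth boundaries, equal to $\Gamma$ outside $B_2$, such that $\partial G^\pm\cap\partial\Gamma\cap B_2=\emptyset$ and $B_{1/2}\subseteq G^+\setminus G^-$.

Let $\Psi_t$ be the flow of $-\zeta(r,\phi)\partial_\phi$. Here $\zeta\ge0$ is smooth, compactly supported in $\{1<r<4,\ |\phi-\phi_0|<\frac1{10}\}$, and positive on $\{2\le r\le3,\ \phi=\phi_0\}$. Fix a nontrivial invariant function $0\le g\in C_c^\infty(\{r>4,\ \phi>\phi_0+\frac15\})$.

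For $|t|\le1$, we minimize $J(v,F)$ among the admissible pairs with
\[
v=\eps g\ \text{ outside }B_4,\qquad\Psi_tG^-\subseteq F\subseteq\Psi_tG^+.
\]
Minimizers exist and are minimizing pairs in $B_{1/2}$. They satisfy $0\le u\le C\eps$ and $\En(u,u)\le C\eps^2$.

The first relation in \eqref{EL} holds in $B_4$. As in \eqref{cacc}, it follows that $U$ satisfies \eqref{morrey} with $C\eps^2$ in place of $\eta$. The obstacles are smooth, so forcing a perturbation of $E$ in a ball of radius $\rho$ to lie between them costs at most $C\rho^8$ in perimeter. As in \eqref{am}, the sets $E$ are therefore uniformly almost minimal in $B_3$, with error $C\rho^{8-2s}$.

Both terms of $J$ are submodular. So if $(u,E)$ and $(v,F)$ are minimizers, then so is $(\max\{u,v\},E\cup F)$. Hence a minimizer which maximizes $|E\cap B_4|$ has $E$ invariant.

\emph{Step 2: choice of $t$.} Let $t>0$. As $\eps\to0$, the sets $E$ subconverge to a minimizer $E^0$ of the perimeter between the obstacles. Comparing with $E^0\cup\Gamma$ and using (U), we find $E^0\supseteq\Gamma$.

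The upper obstacle does not touch $\partial\Gamma\cap B_3$, so $E^0$ is outward minimizing near this set. By the strong maximum principle, $\partial E^0\cap\partial\Gamma$ is open and closed in the connected set $(\partial\Gamma\cap B_3)\setminus\{0\}$. It misses $\{2\le r<3\}$, so it is empty there. By the strict maximum principle \cite{Sim}, also $0\notin\partial E^0$.

Hence, for small $\eps$, every minimizer has $0\in E_{int}$. Symmetrically, for $t<0$ and small $\eps$, every minimizer has $0\notin\overline E$.

For fixed $\eps$, consider the set of $t$ for which some minimizer with $E$ invariant has $0\in\overline E$, and the analogous set with $0\in\overline{\Co E}$. Both are closed, by compactness and the density estimates, since competitors can be transported by the flow. Together they cover $[-1,1]$.

By connectedness, there are $\eps_k\to0^+$, $t_k\to0$ and minimizers $(u_k^\pm,E_k^\pm)$ of the \emph{same} problem, with invariant sets, such that
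\begin{equation}\label{straddle}
0\in\overline{E_k^+}\cap\overline{\Co E_k^-}.
\end{equation}
By (U), $E_k^\pm\to\Gamma$. So $d_k:=\max_\pm\dist(0,\partial E_k^\pm)\to0$.

Given $\eta'>0$, there is $\Lambda'$ such that, for large $k$,
\begin{equation}\label{graph}
E_k^\pm=\Gamma_{f_k^\pm}\ \text{ in }\{r>\Lambda'd_k\},\qquad\text{with }|f_k^\pm|+|(f_k^\pm)'|\le\eta'.
\end{equation}
Otherwise, along a subsequence, the supremum $r_k$ of the radii at which this description fails satisfies $r_k>0$ and $d_k/r_k\to0$. By $\eps$-regularity, $r_k\to0$. The rescalings by $r_k$ subconverge to an invariant entire minimizer whose boundary contains the origin. By Lemma \ref{class}(i) and the choice of $r_k$, this limit is $\Gamma$. The convergence is $C^1$ away from the origin, a contradiction.

If $d_k=0$ for some large $k$, then $(u_k^+,E_k^+)$ is the desired pair, by \eqref{graph} and Lemma \ref{class}(i).

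\emph{Step 3: there is no jump.} Suppose that $d_k>0$ for all large $k$, and let $R:=\Lambda'd_k$. Multiply $f_k^\pm$ by a cutoff equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$. Multiply $U_k^\pm$ by a cutoff equal to $0$ in $\B_{2R}^+$ and to $1$ outside $\B_{4R}^+$.

This produces two competitors for which $J$ exceeds its minimum by at most $C(R^7+\eps_k^2R^{8-2s})\le CR^7$. For small $\eta'$ and large $k$, they satisfy the hypotheses of Lemma \ref{convex}. The pair given by that lemma is again a competitor, because $\Gamma_f$ lies between the intersection and the union of the two sets. Therefore
\[
\int_{\{r\ge2R\}}e^{7\tau}(f_k^+-f_k^-)^2\,d\tau\le CR^7.
\]

We now rescale by $d_k$. The sets subconverge to invariant entire minimizers $H^\pm$, equal to $\Gamma_{f^\pm}$ outside $B_{\Lambda'}$, with $\int^\infty e^{7\tau}(f^+-f^-)^2\,d\tau<\infty$. So $e^{3\tau}f^+$ and $e^{3\tau}f^-$ have the same limit, and $H^+=H^-$ by Lemma \ref{class}(ii).

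By \eqref{straddle} and the density estimates, $0\in\partial H^\pm$. This contradicts $\max_\pm\dist(0,\partial H^\pm)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let first $n=8$. The proportion of $\Sp^7$ lying outside $\Gamma$ is
\[
\frac{32}\pi\int_0^{\phi_0}\sin^2\phi\cos^4\phi\,d\phi=\frac1\pi\Big(\arccos\frac13+\frac{14\sqrt2}{81}\Big)=0.4696\ldots
\]
Fix $\Gamma':=\{\phi>\phi_1\}$, with $\phi_1$ slightly larger than $\phi_0$. Fix also a smooth function $0\le\varphi\le1$ on $\overline{\Sp_+}$, equal to $1$ on $\Sp^7\setminus\Gamma'$, with $\int_{\Sp^7}\varphi^2\le0.47\,\Ha^7(\Sp^7)$.

The function $f:=1-\varphi\,(1-z^{2s})$ is admissible in \eqref{gamma} for $\Gamma'$. As $s\to0$,
\[
\int_{\Sp_+}z^a|\nabla f|^2=2s\int_{\Sp^7}\varphi^2+o(s),\qquad\int_{\Sp_+}z^af^2\to\int_{\Sp_+}z=\frac{\Ha^7(\Sp^7)}8.
\]
Hence $\gamma_s(\Gamma')\le\lambda_s(\Gamma')/N\le0.94\,s+o(s)$. So there is $s_0\le1/2$ such that $\gamma_s(\Gamma')<0.95\,s$ for $s<s_0$.

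Let $(u,E)$ be given by Proposition \ref{sing}. By the density estimates, $E$ contains $\Gamma'\cap B_\rho$ for some $\rho>0$. By \eqref{EL} and Lemma \ref{lower}, $u$ is not $O(|x|^{0.95s})$. Since $u(0)=0$, it is not $C^{0.95s}$ near the origin. A rescaling gives a pair which is minimizing in $B_1$.

For $n>8$, take $E\times\R^{n-8}$ and the function $(c_{8,s}/c_{n,s})^{1/2}u$, constant in the new variables. Almost every slice of a competitor for the extended functional is a competitor in dimension $8$. Integrating over the slices, as in the proof of \cite[Theorem 6.1.9]{Lo}, shows that this pair is minimizing in $B_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} M. Allen, Separation of a lower dimensional free boundary in a two-phase problem, \emph{Math. Res. Lett.} 19 (2012).

\bibitem{AP} M. Allen and A. Petrosyan, A two-phase problem with a lower-dimensional free boundary, \emph{Interfaces Free Bound.} 14 (2012).

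\bibitem{ACF} H. W. Alt, L. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984).

\bibitem{ACKS} I. Athanasopoulos, L. Caffarelli, C. Kenig and S. Salsa, An area-Dirichlet integral minimization problem, \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004).

\bibitem{BG} E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} 15 (1972).

\bibitem{CSS} L. Caffarelli, S. Salsa and L. Silvestre, Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian, \emph{Invent. Math.} 171 (2008).

\bibitem{CSV} L. Caffarelli, O. Savin and E. Valdinoci, Minimization of a fractional perimeter-Dirichlet integral functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

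\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{CN} J. Cheeger and A. Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem{DPV} G. De Philippis and B. Velichkov, Existence and regularity of minimizers for some spectral functionals with perimeter constraint, \emph{Appl. Math. Optim.} 69 (2014).

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, A nonlocal free boundary problem, \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{DV} S. Dipierro and E. Valdinoci, Continuity and density results for a one-phase nonlocal free boundary problem, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).

\bibitem{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

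\bibitem{HS} R. Hardt and L. Simon, Area minimizing hypersurfaces with isolated singularities, \emph{J. Reine Angew. Math.} 362 (1985).

\bibitem{Lin} F.-H. Lin, Minimality and stability of minimal hypersurfaces, \emph{Bull. Austral. Math. Soc.} 36 (1987).

\bibitem{Liu} Z. Liu, Stability inequalities for Lawson cones, \emph{Ann. Global Anal. Geom.} 56 (2019).

\bibitem{Lo} L. Lombardini, \emph{Minimization problems involving nonlocal functionals: nonlocal minimal surfaces and a free boundary problem}, PhD thesis, 2018, arXiv:1811.09746.

\bibitem{RS} X. Ros-Oton and J. Serra, Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains, \emph{Ann. Mat. Pura Appl.} 196 (2017).

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{Sim} L. Simon, A strict maximum principle for area minimizing hypersurfaces, \emph{J. Differential Geom.} 26 (1987).

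\bibitem{Ta} I. Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce, 1984.

\bibitem{TTV} S. Terracini, G. Tortone and S. Vita, On $s$-harmonic functions on cones, \emph{Anal. PDE} 11 (2018).

\bibitem{TVZ} S. Terracini, G. Verzini and A. Zilio, Uniform H\"older regularity with small exponent in competition-fractional diffusion systems, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

\end{thebibliography}

\end{document}
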